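\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
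\newcommand{\tG}{\widetilde{\Gamma}_\tau}
\DeclareMathOperator{\tr}{Tr}

\title{A coherent state derivation of time-dependent correlation functions of the $1D$ cubic nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fr\"ohlich, Knowles, Schlein and Sohinger proved that the time-dependent correlation functions of a one-dimensional Bose gas converge, in the classical field limit, to those of the cubic nonlinear Schr\"odinger equation (NLS). We give a short proof that uses no perturbative expansion and does not assume the time-independent result. An entropy estimate shows that the Gibbs state is close in trace norm to a mixture of coherent states. A Gronwall inequality shows that each coherent state is an approximate eigenvector of the time-evolved observables. The proof covers all bounded nonnegative interaction potentials. On the circle it also covers the local NLS, with an explicit condition on the range of the interaction.
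\end{abstract}

\section{Setup and main result}

A Hamiltonian system with Hamilton function $H$ and flow $S_t$ has a natural equilibrium state, the Gibbs measure $\dd\mathbb{P}(u)\propto\ee^{-H(u)}\,\dd u$. Its dynamics in equilibrium is recorded by the \emph{time-dependent correlation functions}
\begin{equation}\label{corr}
\int X^1(S_{t_1}u)\cdots X^m(S_{t_m}u)\,\dd\mathbb{P}(u)
\end{equation}
of observables $X^1,\dots,X^m$. For the one-dimensional NLS, the Gibbs measure was constructed in \cite{LRS} and shown to be invariant in \cite{B94}. It was obtained as a limit of many-body quantum Gibbs states in \cite{LNR15}, and by a different method in \cite{FKSS17}.

The corresponding derivation of \eqref{corr} is due to Fr\"ohlich, Knowles, Schlein and Sohinger \cite{FKSS}. They start from the time-independent result and insert a particle number cutoff into it, using analytic continuation and the Helffer--Sj\"ostrand formula. They then compare a quantum and a classical Schwinger--Dyson series, iterated over short time intervals. Their result was extended to focusing nonlinearities in \cite{RS1,RS2}. The renormalized problem in two and three dimensions was treated in \cite{NZZ}, through convergence of generators and a uniqueness theorem for the Liouville equation. Our aim is to prove the two main theorems of \cite{FKSS} by a direct argument.

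Let $\Lambda$ be $\T=\R/\Z$ or $\R$, and let $\fH:=L^2(\Lambda;\C)$, with scalar product linear in the second argument. We fix $\kappa>0$ and $v:\Lambda\to[0,\infty)$ such that the self-adjoint operator $h:=-\Delta+\kappa+v$ satisfies
\begin{equation}\label{h}
h=\sum_{k\in\N}\lambda_k\,e_ke_k^*\,,\qquad \tr h^{-1}=\sum_{k\in\N}\lambda_k^{-1}<\infty\,,
\end{equation}
for an orthonormal basis $(e_k)$. The interaction potential is an even\footnote{Evenness is implicit in \cite{FKSS}. The quantum and classical Hamiltonians depend only on the even part of $w$, and it is this part that enters the Hamiltonian equation \eqref{NLS}.} function $w\in L^\infty(\Lambda)$ with $w\geq0$. The \emph{nonlocal NLS} is
\begin{equation}\label{NLS}
\ii\partial_tu=hu+(w*|u|^2)\,u\,.
\end{equation}
Its nonlinearity is locally Lipschitz on $\fH$ and $\|u\|$ is conserved, so it has a global flow $S_t$ of mild solutions on $\fH$. For $\Lambda=\T$ and $v=0$ we also consider the \emph{local NLS}
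\begin{equation}\label{locNLS}
\ii\partial_tu=hu+|u|^2u\,.
\end{equation}
By \cite{B93}, every initial datum in $\fH$ gives rise to a unique mild solution of \eqref{locNLS} in $C(\R;\fH)\cap L^4_{\mathrm{loc}}(\R\times\T)$, and $\|u\|$ is conserved.

\subsection{The quantum problem}
Let $\fH^{(n)}$ be the symmetric subspace of $\fH^{\otimes n}$, and let $\cF:=\bigoplus_{n\geq0}\fH^{(n)}$ be the Fock space. For $\tau\geq1$, we write $\phi_\tau(f)=\int\dd x\,\bar f(x)\phi_\tau(x)$ and $\phi^*_\tau(f)$ for the annihilation and creation operators multiplied by $\tau^{-1/2}$. Thus
\begin{equation}\label{CCR}
[\phi_\tau(f),\phi_\tau^*(g)]=\tau^{-1}\langle f,g\rangle\,.
\end{equation}
An operator $\xi$ on $\fH^{(q)}$ is lifted to $\cF$ by
\begin{equation*}
\Theta_\tau(\xi):=\int\dd x_1\cdots\dd x_q\,\dd y_1\cdots\dd y_q\;\xi(x_1,\dots,x_q;y_1,\dots,y_q)\,\phi_\tau^*(x_1)\cdots\phi_\tau^*(x_q)\,\phi_\tau(y_1)\cdots\phi_\tau(y_q)\,.
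\end{equation*}
On $\fH^{(n)}$, this is $\tau^{-q}$ times the sum of $\xi$ over all ordered $q$-tuples of distinct particles. Its norm there is therefore at most $(n/\tau)^q\|\xi\|$. The rescaled particle number $\cN_\tau$ equals $n/\tau$ on $\fH^{(n)}$.

Let $W$ be multiplication by $w(x_1-x_2)$ on $\fH^{(2)}$. We set $H_{\tau,0}:=\Theta_\tau(h)$, $\cW_\tau:=\frac12\Theta_\tau(W)\geq0$ and $H_\tau:=H_{\tau,0}+\cW_\tau$, so that
\begin{equation}\label{Hn}
\tau H_\tau\big|_{\fH^{(n)}}=\sum_{i=1}^nh_i+\frac1\tau\sum_{i<j}w(x_i-x_j)\,.
\end{equation}
The \emph{Gibbs state} and the \emph{time evolution} of an operator $\bA$ are given by
\begin{equation*}
\Gamma_\tau:=\frac{\ee^{-H_\tau}}{Z_\tau}\,,\qquad Z_\tau:=\tr\ee^{-H_\tau}\,,\qquad\rho_\tau(\bA):=\tr(\bA\Gamma_\tau)\,,\qquad\Psi_\tau^t\bA:=\ee^{\ii t\tau H_\tau}\bA\,\ee^{-\ii t\tau H_\tau}\,.
\end{equation*}
We define $\Gamma_{\tau,0}$ and $Z_{\tau,0}$ in the same way from $H_{\tau,0}$.

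\subsection{The classical problem}
Let $\mu$ be the law of a sequence $(\omega_k)_{k\in\N}$ of independent standard complex Gaussians. The \emph{free classical field} is
\begin{equation*}
\phi:=\sum_{k\in\N}\lambda_k^{-1/2}\,\omega_k\,e_k\,.
\end{equation*}
By \eqref{h} and Minkowski's inequality, all moments of $\|\phi\|^2=\sum_k|\omega_k|^2/\lambda_k$ are finite. For bounded $\xi$ on $\fH^{(q)}$ and $u\in\fH$ we set
\begin{equation*}
\theta_\xi(u):=\langle u^{\otimes q},\xi\,u^{\otimes q}\rangle\,,\qquad\Theta(\xi):=\theta_\xi(\phi)\,,\qquad\Psi^t\Theta(\xi):=\theta_\xi(S_t\phi)\,.
\end{equation*}
The \emph{classical interaction} is $\cW:=\frac12\Theta(W)\geq0$, and the \emph{classical state} is
\begin{equation*}
\rho(X):=\frac1z\int X\,\ee^{-\cW}\,\dd\mu\,,\qquad z:=\int\ee^{-\cW}\,\dd\mu>0\,.
\end{equation*}

\subsection{Statement of the main results}

\begin{theorem}[Nonlocal nonlinearity]\label{thm1}
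Let $m\in\N$. For $j=1,\dots,m$, let $p_j\in\N$, let $t_j\in\R$, and let $\xi^j$ be a bounded operator on $\fH^{(p_j)}$. Then
\begin{equation}\label{main}
\lim_{\tau\to\infty}\rho_\tau\Big(\Psi_\tau^{t_1}\Theta_\tau(\xi^1)\cdots\Psi_\tau^{t_m}\Theta_\tau(\xi^m)\Big)=\rho\Big(\Psi^{t_1}\Theta(\xi^1)\cdots\Psi^{t_m}\Theta(\xi^m)\Big)\,.
\end{equation}
\end{theorem}

For the local NLS, let $\chi\geq0$ be a continuous, compactly supported function on $\R$ with integral one. Define $w^\eps$ on $\T$ by $w^\eps(x):=\eps^{-1}\chi(x/\eps)$ for $x\in[-1/2,1/2)$.

\begin{theorem}[Local nonlinearity]\label{thm2}
Let $\Lambda=\T$ and $v=0$, and suppose that $\eps_\tau\to0$ and $\eps_\tau\log\tau\to\infty$. Define $\rho_\tau$ and $\Psi^t_\tau$ with the potential $w^{\eps_\tau}$. Define $\rho$ with $\cW:=\frac12\int\dd x\,|\phi(x)|^4$, and $\Psi^t$ with the flow of \eqref{locNLS}. Then \eqref{main} holds for all $m,p_j,t_j,\xi^j$ as in Theorem \ref{thm1}.
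\end{theorem}

\begin{remark}
Theorem \ref{thm2} is slightly stronger than its counterpart in \cite{FKSS}, where a diagonal argument produces some unspecified sequence $\eps_\tau\to0$.
\end{remark}

\begin{remark}
The proof of Theorem \ref{thm1} quotes three general inequalities, stated in Section \ref{sec:static}: Pinsker's inequality, the monotonicity of relative entropy, and the Golden--Thompson inequality. Theorem \ref{thm2} needs in addition the $L^4$ Strichartz estimate on the circle. No result on classical field limits or mean-field limits is used.
\end{remark}

\subsubsection*{Conventions}
Constants $C$ depend only on $h$ and $p_1,\dots,p_m$, and constants $C_k$ also on $k$. They never depend on $\tau$, $w$ or the times $t_j$. We write $\|\cdot\|_1$ for the trace norm.

\section{Strategy of the proof}\label{sec:strategy}

By linearity we may assume that $\|\xi^j\|\leq1$. We set $p:=p_1+\cdots+p_m$, $T:=\max_j|t_j|$, and
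\begin{equation*}
\bA_\tau:=\Psi_\tau^{t_1}\Theta_\tau(\xi^1)\cdots\Psi_\tau^{t_m}\Theta_\tau(\xi^m)\,,\qquad A(u):=\theta_{\xi^1}(S_{t_1}u)\cdots\theta_{\xi^m}(S_{t_m}u)\,.
\end{equation*}
The operator $\bA_\tau$ preserves each sector $\fH^{(n)}$, and
\begin{equation}\label{apriori}
\big\|\bA_\tau|_{\fH^{(n)}}\big\|\leq(n/\tau)^p\,,\qquad|A(u)|\leq\|u\|^{2p}\,.
\end{equation}

The \emph{coherent state} of $a\in\fH$ is the unit vector
\begin{equation*}
\cE(a):=\ee^{-\tau\|a\|^2/2}\bigoplus_{n\geq0}\frac{\tau^{n/2}}{\sqrt{n!}}\,a^{\otimes n}\,.
\end{equation*}
In this state, $\tau\cN_\tau$ is a Poisson variable with mean $\tau\|a\|^2$. The central moment of order $2k$ of a Poisson variable with mean $\lambda$ is at most $C_k(1+\lambda)^k$. Hence, for $k\in\N$,
\begin{equation}\label{Poisson}
\big\|(\cN_\tau-\|a\|^2)^k\cE(a)\big\|\leq C_k\bigg(\frac{1+\|a\|^2}{\tau}\bigg)^{k/2}\,,\qquad\big\|\cN_\tau^k\cE(a)\big\|\leq C_k(1+\|a\|^2)^k\,.
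\end{equation}

The proof rests on two propositions. The first says that coherent states are approximate eigenvectors of $\bA_\tau$.

\begin{proposition}[Dynamics of a coherent state]\label{dynamic}
Let $a,u\in\fH$ satisfy $\|a\|\leq\|u\|$, and set $R:=2+2\|u\|^2$. Then
\begin{equation*}
\big\|\big(\bA_\tau-A(u)\big)\cE(a)\big\|\leq CR^p\,\ee^{2RT\|w\|_\infty}\big(\|a-u\|+\tau^{-1/2}\big)\,.
\end{equation*}
\end{proposition}

The second says that $\Gamma_\tau$ is close to a mixture of coherent states. To state it, we introduce the random field and the random vector
\begin{equation*}
a_\tau:=\sum_{k\in\N}g_k^{1/2}\,\omega_k\,e_k\,,\qquad\Omega_\tau:=\cE(a_\tau)\,,\qquad\text{where}\quad g_k:=\frac1{\tau(\ee^{\lambda_k/\tau}-1)}\,.
\end{equation*}
Since $0\leq\lambda_k^{-1}-g_k\leq\tau^{-1}$, we have $\|a_\tau\|\leq\|\phi\|$ and
\begin{equation}\label{sigma}
\int\big(\|a_\tau-\phi\|+\tau^{-1/2}\big)^2\,\dd\mu\leq\sigma_\tau^2\,,\qquad\text{where}\quad\sigma_\tau^2:=\frac2\tau+2\sum_{k\in\N}\min\{\lambda_k^{-1},\tau^{-1}\}\,.
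\end{equation}
By \eqref{h}, $\sigma_\tau\to0$ as $\tau\to\infty$.

\begin{proposition}[Approximation of the Gibbs state]\label{static}
Set
\begin{equation*}
\tG:=\frac1z\int|\Omega_\tau\rangle\langle\Omega_\tau|\,\ee^{-\cW}\,\dd\mu\,,\qquad\eta_\tau:=\frac1z\int\|(\cW_\tau-\cW)\Omega_\tau\|\,\dd\mu\,.
\end{equation*}
Then $\|\Gamma_\tau-\tG\|_1\leq2\sqrt{\eta_\tau}$, and $\tr\big(\cN_\tau^k(\Gamma_\tau+\tG)\big)\leq C_k\,\ee^{\eta_\tau}/z$ for all $k\in\N$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm1}]
With Section \ref{sec:local} in mind, we allow $w$ to depend on $\tau$, subject to
\begin{equation}\label{hyp}
\liminf_{\tau\to\infty}z>0\,,\qquad\lim_{\tau\to\infty}\sigma_\tau\,\ee^{c\|w\|_\infty}=0\quad\text{for all }c>0\,.
\end{equation}
Both conditions hold if $w$ is fixed. We show that they imply
\begin{equation}\label{claim}
\lim_{\tau\to\infty}\big(\rho_\tau(\bA_\tau)-\rho(A(\phi))\big)=0\,.
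\end{equation}

We first replace $\Gamma_\tau$ by $\tG$. Apply Proposition \ref{dynamic} with $a=a_\tau$ and $u=\phi$ to the single observable $W$ at time zero. Together with \eqref{sigma} and the Cauchy--Schwarz inequality, this gives $\eta_\tau\leq C\|w\|_\infty\sigma_\tau/z\to0$. Let $P_n$ be the projection onto $\fH^{(n)}$, and let $\delta_n:=\|P_n(\Gamma_\tau-\tG)P_n\|_1$. Then $\sum_n\delta_n\leq\|\Gamma_\tau-\tG\|_1$ and $\delta_n\leq\tr(P_n(\Gamma_\tau+\tG))$. By \eqref{apriori}, the Cauchy--Schwarz inequality and Proposition \ref{static},
\begin{equation*}
\big|\tr\big(\bA_\tau(\Gamma_\tau-\tG)\big)\big|\leq\sum_n(n/\tau)^p\delta_n\leq\|\Gamma_\tau-\tG\|_1^{1/2}\Big(\tr\big(\cN_\tau^{2p}(\Gamma_\tau+\tG)\big)\Big)^{1/2}\longrightarrow0\,.
\end{equation*}

Next, let $R:=2+2\|\phi\|^2$ and $\cK\geq1$. We have
\begin{equation*}
\big|\tr(\bA_\tau\tG)-\rho(A(\phi))\big|\leq\frac1z\int\big\|\big(\bA_\tau-A(\phi)\big)\Omega_\tau\big\|\,\dd\mu\leq\frac Cz\bigg(\cK^p\,\ee^{2\cK T\|w\|_\infty}\sigma_\tau+\frac1\cK\bigg)\,.
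\end{equation*}
Here we used Proposition \ref{dynamic} on the event $R\leq\cK$. On its complement, the integrand is at most $CR^p\leq CR^{p+1}/\cK$ by \eqref{apriori} and \eqref{Poisson}. Letting $\tau\to\infty$ and then $\cK\to\infty$ yields \eqref{claim}.
\end{proof}

The two propositions are proved in Sections \ref{sec:dynamic} and \ref{sec:static}, and both have close antecedents. The classical limit of coherent states goes back to \cite{Hepp,GV}; for the expectation of one time-evolved Wick observable, see \cite[Proposition 5.10]{AN}. The quantity that we propagate measures the number of fluctuations around the classical solution. Gronwall estimates for this number are due to Rodnianski and Schlein \cite{RodS} and, at fixed particle number, to Pickl \cite{Pickl}. We obtain ours from Duhamel's formula for one distinguished particle.

The variational approach to the Gibbs state originates in \cite{LNR15}. The trial state $\tG$ and the bound on its relative entropy come from the upper-symbol method of Liang \cite{Liang1,Liang2}, developed in two and three dimensions; see also \cite{Lu}. Pinsker's inequality is used to approximate bosonic Gibbs states in \cite{LNR21,DNN}. We claim no novelty for these ideas. Our contribution is the reduction of \eqref{main} to the two propositions, together with the short proofs below.

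\section{Dynamics of a coherent state: proof of Proposition \ref{dynamic}}\label{sec:dynamic}

We regard the quantum field as a map
\begin{equation*}
\Phi:\cF\to\fH\otimes\cF=L^2(\Lambda;\cF)\,,\qquad(\Phi\psi)(x):=\phi_\tau(x)\psi\,.
\end{equation*}
On $\fH^{(n)}$, it is $\sqrt{n/\tau}$ times the inclusion $\fH^{(n)}\subset\fH\otimes\fH^{(n-1)}$. We have $\Phi^*(f\otimes\psi)=\phi_\tau^*(f)\psi$ and $\Phi\cE(a)=a\otimes\cE(a)$. Let $\cF_R$ be the range of $\one(\cN_\tau\leq R)$. For $\psi\in\cF_R$ and $u\in\fH$ we define the \emph{defect}
\begin{equation*}
d(\psi,u):=\|\Phi\psi-u\otimes\psi\|+\tau^{-1/2}\,.
\end{equation*}
We show that the defect controls all observables, and that it grows at most exponentially in time.

\begin{lemma}\label{observable}
Let $\psi\in\cF_R$, $\|\psi\|\leq1$ and $\|u\|^2\leq R$. For every bounded operator $\xi$ on $\fH^{(q)}$,
\begin{equation*}
\big\|\big(\Theta_\tau(\xi)-\theta_\xi(u)\big)\psi\big\|\leq2q\,(R+q)^{q-1/2}\,\|\xi\|\,d(\psi,u)\,.
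\end{equation*}
\end{lemma}

\begin{proof}
Extend $\Phi$ to a map $\fH^{\otimes r}\otimes\cF\to\fH^{\otimes(r+1)}\otimes\cF$ by $\Phi(\zeta\otimes\psi):=\zeta\otimes\Phi\psi$, and define its classical counterpart by $\Phi_u(\zeta\otimes\psi):=\zeta\otimes u\otimes\psi$. Extend $\xi$ by zero to $\fH^{\otimes q}$. Then
\begin{equation}\label{factor}
\Theta_\tau(\xi)=(\Phi^*)^q(\xi\otimes1)\Phi^q\,,\qquad\theta_\xi(u)=(\Phi_u^*)^q(\xi\otimes1)\Phi_u^q\,.
\end{equation}
We claim that for every tensor $\zeta$,
\begin{equation}\label{onestep}
\|(\Phi-\Phi_u)(\zeta\otimes\psi)\|\leq\|\zeta\|\,d(\psi,u)\,,\qquad\|(\Phi^*-\Phi_u^*)(\zeta\otimes\psi)\|\leq\|\zeta\|\,d(\psi,u)\,.
\end{equation}
The first bound is clear. For the second, set $B(f):=\phi_\tau(f)-\langle f,u\rangle$. By \eqref{CCR},
\begin{equation*}
\|B(f)^*\psi\|^2=\|B(f)\psi\|^2+\tau^{-1}\|f\|^2\|\psi\|^2\leq\|f\|^2\,d(\psi,u)^2\,.
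\end{equation*}
Write $\zeta=\sum_j\zeta_j\otimes f_j$ with orthonormal $\zeta_j$ and $f_j\in\fH$. Then $(\Phi^*-\Phi_u^*)(\zeta\otimes\psi)=\sum_j\zeta_j\otimes B(f_j)^*\psi$ and $\sum_j\|f_j\|^2=\|\zeta\|^2$, which proves \eqref{onestep}.

Now replace the $2q$ quantum factors in \eqref{factor} by classical ones, one at a time, starting from the right. The factors already replaced map $\psi$ to a vector of the form $\zeta\otimes\psi$, so \eqref{onestep} applies at each step. No vector in this process has more than $\tau R+q$ particles in $\cF$. Hence each of the other $2q-1$ field factors contributes at most $\sqrt{R+q}$.
\end{proof}

\begin{lemma}\label{gronwall}
Let $u\in\fH$ and $R:=2+2\|u\|^2$, and let $\psi\in\cF_R$ with $\|\psi\|\leq1$. Set $\psi_t:=\ee^{-\ii t\tau H_\tau}\psi$ and $u_t:=S_tu$. Then
\begin{equation*}
d(\psi_t,u_t)\leq\ee^{2R|t|\|w\|_\infty}\,d(\psi,u)\,.
\end{equation*}
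\end{lemma}

\begin{proof}
We take $t\geq0$; negative times are treated in the same way. Note that $\psi_t\in\cF_R$ and $\|u_t\|=\|u\|$. Let $w_x$ be multiplication by $w(x-\cdot)$ on $\fH$. The quantum and classical mean-field potentials
\begin{equation*}
V(x):=\Theta_\tau(w_x)\,,\qquad V_t^{\mathrm{cl}}(x):=\theta_{w_x}(u_t)=(w*|u_t|^2)(x)
\end{equation*}
act as bounded self-adjoint operators on $L^2(\Lambda;\cF_R)$. On this space, consider the self-adjoint operator
\begin{equation*}
L:=h\otimes1+1\otimes\tau H_\tau+V\,.
\end{equation*}
On $\fH\otimes\fH^{(n-1)}$, it is the $n$-body Hamiltonian \eqref{Hn} with the first particle written separately. Therefore $\Phi\psi_t=\ee^{-\ii tL}\Phi\psi$. On the other hand, by \eqref{NLS}, $Y_t:=u_t\otimes\psi_t$ is a mild solution of $\ii\partial_tY_t=(L-V+V_t^{\mathrm{cl}})Y_t$. Duhamel's formula gives
\begin{equation}\label{duhamel}
\Phi\psi_t-Y_t=\ee^{-\ii tL}(\Phi\psi-Y_0)-\ii\int_0^t\dd s\,\ee^{-\ii(t-s)L}(V-V_s^{\mathrm{cl}})Y_s\,.
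\end{equation}
By Lemma \ref{observable} with $q=1$,
\begin{align*}
\|(V-V_s^{\mathrm{cl}})Y_s\|^2&=\int\dd x\,|u_s(x)|^2\,\big\|\big(\Theta_\tau(w_x)-\theta_{w_x}(u_s)\big)\psi_s\big\|^2\\
&\leq4\|u\|^2(R+1)\,\|w\|_\infty^2\,d(\psi_s,u_s)^2\,.
\end{align*}
Since $\|u\|^2(R+1)\leq R^2$, taking norms in \eqref{duhamel} yields
\begin{equation*}
d(\psi_t,u_t)\leq d(\psi,u)+2R\|w\|_\infty\int_0^t\dd s\,d(\psi_s,u_s)\,.
\end{equation*}
The claim follows from Gronwall's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dynamic}]
Let $\psi:=\one(\cN_\tau\leq R)\,\cE(a)$. If $\cN_\tau>R-1$, then $R/2\leq\cN_\tau\leq2(\cN_\tau-\|a\|^2)$, and so $\cN_\tau^k\leq2^{k+2}R^{-1}(\cN_\tau-\|a\|^2)^{k+1}$. Hence \eqref{Poisson} gives
\begin{equation}\label{tail}
\big\|\cN_\tau^k\,\one(\cN_\tau>R-1)\,\cE(a)\big\|\leq C_kR^{(k-1)/2}\,\tau^{-1/2}\qquad(k=0,1,2,\dots)\,.
\end{equation}
By \eqref{apriori} and \eqref{tail} with $k=p$, we have $\|(\bA_\tau-A(u))(\cE(a)-\psi)\|\leq CR^p\tau^{-1/2}$. It therefore suffices to prove the estimate with $\psi$ in place of $\cE(a)$.

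From $\Phi\cE(a)=a\otimes\cE(a)$ we get
\begin{equation*}
\Phi\psi-u\otimes\psi=(a-u)\otimes\psi-a\otimes\one(R-\tau^{-1}<\cN_\tau\leq R)\,\cE(a)\,.
\end{equation*}
Thus \eqref{tail} with $k=0$ implies $d(\psi,u)\leq C(\|a-u\|+\tau^{-1/2})$. Set $\bA^j:=\Psi_\tau^{t_j}\Theta_\tau(\xi^j)$ and $A^j:=\theta_{\xi^j}(u_{t_j})$. By unitarity and Lemmas \ref{observable} and \ref{gronwall},
\begin{equation*}
\|(\bA^j-A^j)\psi\|=\big\|\big(\Theta_\tau(\xi^j)-\theta_{\xi^j}(u_{t_j})\big)\psi_{t_j}\big\|\leq CR^{p_j}\,\ee^{2RT\|w\|_\infty}\big(\|a-u\|+\tau^{-1/2}\big)\,.
\end{equation*}
Since the $A^j$ are scalars,
\begin{equation*}
\big(\bA_\tau-A(u)\big)\psi=\sum_{j=1}^mA^{j+1}\cdots A^m\;\bA^1\cdots\bA^{j-1}\,(\bA^j-A^j)\psi\,.
\end{equation*}
Each $\bA^i$ preserves $\cF_R$ and has norm at most $R^{p_i}$ there, and $|A^i|\leq R^{p_i}$. The proposition follows.
\end{proof}

\section{The Gibbs state: proof of Proposition \ref{static}}\label{sec:static}

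Let $\cS(\Gamma'|\Gamma):=\tr\big(\Gamma'(\log\Gamma'-\log\Gamma)\big)$ be the relative entropy of two density matrices on a separable Hilbert space. We use the following standard facts.
\begin{itemize}
\item[(a)] \emph{Pinsker's inequality} \cite{OP}: $\|\Gamma'-\Gamma\|_1^2\leq2\,\cS(\Gamma'|\Gamma)$.
\item[(b)] \emph{Monotonicity} \cite{Uhlmann,OP}: if $(\gamma_\omega)$ is a measurable family of density matrices and $f$ is a probability density with respect to $\mu$, then
\begin{equation*}
\cS\bigg(\int\gamma_\omega\,f\,\dd\mu\,\bigg|\int\gamma_\omega\,\dd\mu\bigg)\leq\int f\log f\,\dd\mu\,.
\end{equation*}
This is Uhlmann's theorem for the unital completely positive map $B\mapsto\tr(B\gamma_\omega)\in L^\infty(\mu)$.
\item[(c)] \emph{The Golden--Thompson inequality} \cite{Ruskai}: $\tr\ee^{-X-Y}\leq\tr(\ee^{-X}\ee^{-Y})$ if $X$ and $Y$ are self-adjoint, $\ee^{-X}$ is trace class, and $Y$ is bounded.
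\end{itemize}
We also need Glauber's representation of the free Gibbs state \cite{Glauber}.

\begin{lemma}\label{glauber}
We have $\Gamma_{\tau,0}=\int|\Omega_\tau\rangle\langle\Omega_\tau|\,\dd\mu$.
\end{lemma}

\begin{proof}
Let $\nu_k:=\tau g_k$. In the occupation number basis associated with $(e_k)$, the coefficient of $\Omega_\tau$ with index $(n_k)$ is $\prod_k\ee^{-\nu_k|\omega_k|^2/2}(\sqrt{\nu_k}\,\omega_k)^{n_k}/\sqrt{n_k!}$. Averaging over the phases of the $\omega_k$ shows that the integral is diagonal in this basis. Its diagonal entries are
\begin{equation*}
\prod_k\int_0^\infty\dd r\,\ee^{-(1+\nu_k)r}\frac{(\nu_kr)^{n_k}}{n_k!}=\prod_k\frac{\nu_k^{n_k}}{(1+\nu_k)^{n_k+1}}=\prod_k\big(1-\ee^{-\lambda_k/\tau}\big)\,\ee^{-n_k\lambda_k/\tau}\,,
\end{equation*}
and these are the entries of $\Gamma_{\tau,0}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{static}]
By Lemma \ref{glauber}, \eqref{Poisson} and $\cW\geq0$,
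\begin{equation}\label{free}
\tr(\cN_\tau^k\Gamma_{\tau,0})\leq C_k\,,\qquad\tG\leq\Gamma_{\tau,0}/z\,.
\end{equation}
We apply (c) on each sector, where $\cW_\tau$ is bounded, and use Lemma \ref{glauber}. Since $x\mapsto\ee^{-x}$ is $1$-Lipschitz on $[0,\infty)$, the spectral theorem gives
\begin{equation}\label{upper}
\frac{Z_\tau}{Z_{\tau,0}}\leq\int\langle\Omega_\tau,\ee^{-\cW_\tau}\Omega_\tau\rangle\,\dd\mu\leq\int\Big(\ee^{-\cW}+\|(\cW_\tau-\cW)\Omega_\tau\|\Big)\,\dd\mu=z(1+\eta_\tau)\,.
\end{equation}

We have $\tr(H_{\tau,0}\Gamma_{\tau,0})=\sum_k\lambda_kg_k<\infty$. By \eqref{free}, $H_{\tau,0}$ and $\cW_\tau$ therefore have finite expectation in $\tG$. By the Gibbs variational principle for $H_{\tau,0}$, the entropy of $\tG$ is finite too. Thus all terms are finite in the identity
\begin{equation*}
\cS(\tG|\Gamma_\tau)=\cS(\tG|\Gamma_{\tau,0})+\tr(\cW_\tau\tG)+\log\frac{Z_\tau}{Z_{\tau,0}}\,.
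\end{equation*}
By Lemma \ref{glauber} and (b) with $f=\ee^{-\cW}/z$, the first term is at most $-\rho(\cW)-\log z$. The second equals $\rho(\langle\Omega_\tau,\cW_\tau\Omega_\tau\rangle)$, which is at most $\rho(\cW)+\eta_\tau$. Using \eqref{upper}, we obtain
\begin{equation}\label{entropy}
0\leq\cS(\tG|\Gamma_\tau)\leq\eta_\tau+\log\frac{Z_\tau}{z\,Z_{\tau,0}}\leq2\eta_\tau\,.
\end{equation}
The trace norm bound now follows from (a).

Finally, \eqref{entropy} implies $Z_\tau\geq z\,\ee^{-\eta_\tau}Z_{\tau,0}$. By (c) and $\cW_\tau\geq0$, the trace of $\ee^{-H_\tau}$ over any sector is at most that of $\ee^{-H_{\tau,0}}$. Hence $\tr(\cN_\tau^k\Gamma_\tau)\leq z^{-1}\ee^{\eta_\tau}\tr(\cN_\tau^k\Gamma_{\tau,0})$, and the moment bound follows from \eqref{free}.
\end{proof}

\section{The local problem}\label{sec:local}

Let $\Lambda=\T$ and $v=0$. Replacing $\chi$ by its even part does not change $H_\tau$, so we assume that $\chi$ is even. We take $\eps$ small enough that $\int_\T w^\eps=1$. Then convolution with $w^\eps$ is a contraction on $L^2(\T)$ and converges strongly to the identity. Classical objects defined with $w^\eps$ carry a superscript $\eps$, and those without one refer to the local NLS.

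In view of \eqref{claim}, the remaining task is the classical limit $\eps\to0$.

\begin{proposition}\label{stability}
For all $u_0\in\fH$ and $t\in\R$, we have $\lim_{\eps\to0}\|S_t^\eps u_0-S_tu_0\|=0$.
\end{proposition}

For $u_0\in H^{3/8}(\T)$, this was proved in \cite{FKSS} using $X^{s,b}$ spaces. We use instead the standard perturbation argument based on the following Strichartz estimate, whose proof is recalled in Appendix \ref{app}.

\begin{lemma}\label{strichartz}
There is a constant $c_0$ such that, if $I=[s_0,s]$ has length at most one and $y$ is a mild solution of $\ii\partial_ty=hy+F$ on $I$, then
\begin{equation*}
\|y(s)\|+\|y\|_{L^4(I\times\T)}\leq c_0\big(\|y(s_0)\|+\|F\|_{L^{4/3}(I\times\T)}\big)\,.
\end{equation*}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{stability}]
By time reversal we may take $t>0$. Let $u(s):=S_su_0$, $u^\eps(s):=S_s^\eps u_0$ and $y:=u^\eps-u$, and set $N^\eps(f):=(w^\eps*|f|^2)f$. Both solutions lie in $L^4([0,t]\times\T)$. For $u^\eps$, this follows from Lemma \ref{strichartz}, because $N^\eps(u^\eps(s))$ is bounded in $\fH$ for fixed $\eps$. The difference solves $\ii\partial_sy=hy+F$ with
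\begin{equation*}
F=\big(N^\eps(u^\eps)-N^\eps(u)\big)+\big(N^\eps(u)-|u|^2u\big)\,.
\end{equation*}
For $I\subset[0,t]$, H\"older's inequality on $I\times\T$ gives
\begin{equation}\label{F}
\|F\|_{L^{4/3}}\leq\big(2\|u\|_{L^4}+\|y\|_{L^4}\big)^2\|y\|_{L^4}+r_\eps\,,
\end{equation}
where $r_\eps:=\|w^\eps*|u|^2-|u|^2\|_{L^2([0,t]\times\T)}\|u\|_{L^4([0,t]\times\T)}$ tends to zero.

Choose $\alpha>0$ with $9c_0\alpha^2\leq1/2$. Divide $[0,t]$ into finitely many intervals of length at most one, on each of which $\|u\|_{L^4}\leq\alpha$. Let $[s_0,s_1]$ be one of them, and suppose that $\|y(s_0)\|\to0$ as $\eps\to0$. The function $M(s):=\|y\|_{L^4([s_0,s]\times\T)}$ is continuous and vanishes at $s_0$. As long as $M(s)\leq\alpha$, Lemma \ref{strichartz} and \eqref{F} give
\begin{equation*}
\|y(s)\|+\tfrac12M(s)\leq c_0\big(\|y(s_0)\|+r_\eps\big)\,.
\end{equation*}
For small $\eps$ the right-hand side is less than $\alpha/2$, so $M$ never reaches $\alpha$ on $[s_0,s_1]$. Hence $\|y(s_1)\|\to0$. Since $y(0)=0$, the claim follows by induction over the intervals.
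\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The expectation of $\int\dd x\,|\phi(x)|^4$ equals $2(\tr h^{-1})^2$, so $|\phi|^2\in L^2(\T)$ almost surely. Consequently $0\leq\cW^\eps\to\cW<\infty$ almost surely. By Proposition \ref{stability}, also $A^\eps(\phi)\to A(\phi)$ almost surely, and $|A^\eps(\phi)|\leq\|\phi\|^{2p}$. Dominated convergence gives
\begin{equation}\label{classical}
\lim_{\eps\to0}z^\eps=z>0\,,\qquad\lim_{\eps\to0}\rho^\eps(A^\eps(\phi))=\rho(A(\phi))\,.
\end{equation}
The eigenvalues of $h$ are $4\pi^2k^2+\kappa$ with $k\in\Z$, so $\sigma_\tau\leq C\tau^{-1/4}$. Moreover, $\|w^{\eps_\tau}\|_\infty\leq\|\chi\|_\infty/\eps_\tau=o(\log\tau)$. Thus $w=w^{\eps_\tau}$ satisfies \eqref{hyp}, and the theorem follows from \eqref{claim} and \eqref{classical}.
\end{proof}

\appendix

\section{The Strichartz estimate: proof of Lemma \ref{strichartz}}\label{app}

This argument is classical; see \cite{Zygmund,B93}. Let $(Uf)(t):=\ee^{-\ii(t-s_0)h}f$. Up to the phase caused by $\kappa$, the function $(Uf)^2$ is a Fourier series in space and time, with frequencies indexed by $(k+l,k^2+l^2)$ for $k,l\in\Z$. This pair determines $\{k,l\}$, so Plancherel's theorem gives $\|Uf\|_{L^4(I\times\T)}\leq C\|f\|$. By duality, $U^*:L^{4/3}(I\times\T)\to\fH$ is bounded, which gives the estimate on $\|y(s)\|$. It also follows that
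\begin{equation*}
(UU^*F)(t)=\int_I\dd t'\,\ee^{-\ii(t-t')h}F(t')
\end{equation*}
defines a bounded operator from $L^{4/3}(I\times\T)$ to $L^4(I\times\T)$. Since $4/3<4$, the Christ--Kiselev lemma \cite{CK} shows that it remains bounded when the integral is restricted to $t'<t$. Duhamel's formula then gives the $L^4$ estimate on $y$.\qed

\end{document}
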